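\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\var}{\mathrm{var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\runin}[1]{\medskip\noindent{\it #1.}---}

\title{The ``$1/6$'' formula for every $\beta>0$ and to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
French, Mello and Pandey proposed that the number variance exceeds the variance
of the $L$-th ordered eigenvalue by $1/6$. Tian, Riser and Kanzieper proved this
asymptotically for $\beta=2$, with error $o(L^{-2})$ after a first correction,
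and made three conjectures for $\beta=1,4$. We prove the relation for the
${\rm Sine}_\beta$ process at every $\beta>0$ and find the complete asymptotic
expansion of the difference, with explicit coefficients. The limit is approached
from above at the rate $L^{-2}\log L$ if $\beta\le2$, and from below at the rate
$L^{-4/\beta}$ if $\beta>2$. The three conjectures follow, as does Dyson's
conjecture on the auto-covariances of level spacings for every $\beta$. The proof
represents the $L$-th ordered eigenvalue as a passage time of a diffusion.
\end{abstract}

\section{Introduction}

The unfolded bulk spectra of large random matrices obey universal laws, which are
also observed in chaotic quantum systems~\cite{Brody,PF}. These laws are those of
the ${\rm Sine}_\beta$ point process~\cite{KS,VV}. The values $\beta=1,2,4$
describe the three Dyson symmetry classes, but the process exists for every
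$\beta>0$. We normalize its mean density to one.

Following Ref.~\cite{TRK}, we distinguish two kinds of spectral statistics.

(i) {\it Ordinary} statistics ignore the labels of the levels. The basic example
is the number $\N(s)$ of levels in an interval of length $s$. Its variance is
determined by the two-point correlation function $R_2$:
\begin{equation}\label{varR2}
 \var_\beta[\N(s)]=s+2\int_0^s(s-u)\,\big(R_2(u)-1\big)\,du .
\end{equation}

(ii) {\it Ordered} statistics depend on the labels. Put a typical level at
$\lambda_0=0$, that is, pass to the Palm measure, and let $\lambda_L$ be its
$L$-th neighbor to the right. The variance $\var_\beta[\lambda_L]$ involves
correlation functions of all orders. So do the auto-covariances
$\delta I^{(\beta)}_\ell={\rm cov}(s_k,s_{k+\ell})$ of the stationary sequence
of spacings $s_k=\lambda_k-\lambda_{k-1}$.

In 1978, French, Mello and Pandey~\cite{FMP} argued heuristically that
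\begin{equation}
 \Delta_\beta(L)=\var_\beta[\N(L)]-\var_\beta[\lambda_L]
\end{equation}
is close to $1/6$; see also Ref.~\cite{Brody}. Tian, Riser and
Kanzieper~\cite{TRK} recently proved that, for integer $L\to\infty$,
\begin{equation}\label{TRKthm}
 \Delta_2(L)=\frac16+\frac1{2\pi^4L^2}
 \Big(\log(2\pi L)+\gamma-\frac{\pi^2+9}6\Big)+o(L^{-2}),
\end{equation}
where $\gamma$ is Euler's constant. Their argument uses asymptotics of the power
spectrum and of counting cumulants that are specific to $\beta=2$. For
$\beta=1,4$ they conjectured that
$\Delta_\beta(L)=1/6-\delta_{\beta,4}/(8\pi^2L)+O(L^{-2}\log L)$ (Conjecture~A).
They also conjectured the asymptotics of $\var_\beta[\lambda_L]$ (Conjecture~B)
and a sum rule for $\delta I_\ell^{(\beta)}$ (Conjecture~C). A related conjecture
of Dyson, $\delta I^{(\beta)}_\ell\simeq-1/(\beta\pi^2\ell^2)$, is recorded in
Ref.~\cite{Odl}. It was derived and refined for $\beta=2$ in Ref.~\cite{RTK} and
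treated heuristically for $\beta=1,4$ in Ref.~\cite{FW}. We know of no earlier
proof of these statements for $\beta\ne2$.

More is known about ordinary statistics at general $\beta$. The form of the
large-distance expansion of $R_2$ was predicted by Haldane~\cite{Hal} and
Forrester, who proved it for even $\beta$~\cite[Chapter~13]{PF}. Its amplitudes
were computed with replicas by Gangardt and Kamenev~\cite{GK}, and the constant in
the number variance was predicted in Refs.~\cite{FLD,SLMS}. Qu and
Valk\'o~\cite{QV} and Li, Qu, Valk\'o and Vir\'ag~\cite{LQVV} expressed $R_2$
through the Fourier modes of a phase diffusion. Assiotis~\cite{As} proved the
leading term of $R_2-1$ for all $\beta$ and left the complete expansion open.
Chhaibi, M\'eliot, Najnudel and Nikeghbali~\cite{CMNN} proved Fisher--Hartwig
asymptotics for the circular $\beta$-ensemble, including counting statistics of a
fixed arc. They also announce an unpublished manuscript on large-distance
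expansions of ${\rm Sine}_\beta$ correlation functions.

In this paper we extend Eq.~\eqref{TRKthm} to every $\beta>0$ and to all orders.
Killip and Stoiciu~\cite{KS} showed that $\N(s)$ is a randomly rounded value of a
diffusion. We observe that $\lambda_L$ is distributed as a passage time of the
same diffusion. The constant $1/6$ is the limiting variance of the rounding error,
and all corrections come from one expansion of the characteristic function of the
diffusion.

Section~\ref{s:main} states the results, and Section~\ref{s:num} compares them with
published numerical data. Section~\ref{s:proof} contains the proofs.

\section{Main results}\label{s:main}

Throughout, $\beta>0$ is fixed, $L$ is a positive integer, and
\[
 \kappa=2/\beta,\qquad a=2\pi L .
\]
Implied constants may depend on $\beta$. The sign $\sim$ before a series denotes
an asymptotic expansion: for every $M$, keeping the finitely many terms in which
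the power of the large variable $a$ (or $t$) is at least $-M$ leaves an error
$o(a^{-M})$ (or $o(t^{-M})$).

\runin{Amplitudes}Define
\begin{equation}\label{Adef}
 A(\omega)=\lim_{n\to\infty}n^{\kappa\omega^2}\prod_{j=1}^n
 \frac{\Gamma(1+j/\kappa)^2}{\Gamma(1+j/\kappa+\omega)\,\Gamma(1+j/\kappa-\omega)} .
\end{equation}
The $j$-th factor is $\exp(-\kappa\omega^2/j+O(j^{-2}))$ locally uniformly, so
$A$ is even and entire, with $A(0)=1$. At a positive integer $k$ the factors are
rational in $j$, and Euler's product for $\Gamma$ gives
\begin{equation}\label{Ak}
 A(k)=\Gamma(1+k\kappa)\prod_{m=1}^{k-1}\frac{\Gamma(1+m\kappa)}{\Gamma(1-m\kappa)} .
\end{equation}
Near zero, $\log A(\omega)=-(\kappa c_\beta-\pi^2/6)\,\omega^2+O(\omega^4)$, where
\begin{equation}\label{cbeta}
 c_\beta=\lim_{n\to\infty}\Big(\frac\beta2\sum_{j=0}^n
 \psi'\big(1+\tfrac{\beta j}2\big)-\log n\Big),\qquad
 \psi'(x)=\sum_{l\ge0}\frac1{(x+l)^2}.
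\end{equation}
Collecting equal denominators in the double sum gives
\begin{equation}\label{c124}
 c_1=\gamma+1-\frac{\pi^2}8,\qquad c_2=\gamma+1,\qquad
 c_4=\gamma+1+\log2+\frac{\pi^2}8 .
\end{equation}

\runin{Coefficients}Define polynomials $b_{j,m}(\omega)$, for $j\ge0$ and
$m\in\Z$, by $b_{0,m}=\delta_{m,0}$ and
\begin{equation}\label{rec}
 m\,b_{j+1,m}=\big(j-2\kappa m(2\omega+m)\big)b_{j,m}
 +\kappa(\omega+m)^2\big(b_{j,m+1}+b_{j,m-1}\big).
\end{equation}
For $m\neq0$ this determines $b_{j+1,m}$. For $m=0$ and $j\ge1$ it determines
$b_{j,0}$ from $b_{j,\pm1}$. By induction, $b_{j,m}=0$ for $|m|>j$ and
$b_{j,-m}(-\omega)=(-1)^jb_{j,m}(\omega)$. Hence $b_j=\sum_mb_{j,m}$ has the
parity of $j$. One finds $b_0=1$ and
\begin{equation}\label{bvalues}
\begin{gathered}
 b_1=4\kappa\omega(1-\kappa\omega^2),\qquad
 b_2=2\kappa+2\kappa(1-4\kappa+\kappa^2)\omega^2-6\kappa^3\omega^4+8\kappa^4\omega^6,\\
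 b_4(0)=12\kappa(1-\kappa)^2 .
\end{gathered}
\end{equation}
With $(x)_n$ the rising factorial, put
\begin{align}
 d_r(k)&=\sum_{j+n=r}(n+1)\,(2\kappa k^2+j)_n\,(-k)^{-n}\,b_j(k),\label{ddef}\\
 P_p(x)&=\frac{(-1)^{p+1}}{4\pi^2}\sum_{j+n=2p}\partial_\omega^{\,n+2}
 \Big[A(\omega)^2e^{-2\kappa\omega^2x}\,b_j(\omega)
 \binom{-2\kappa\omega^2-j}{n}\Big]_{\omega=0},\label{Pdef}\\
 Q_p(x)&=\frac{(-1)^{p+1}\,b_{2p+2}(0)}{4\pi^2\,p\,(2p+1)}-P_p(x),\qquad p\ge1.\label{Qdef}
\end{align}
For $p\ge1$, the polynomials $P_p$ and $Q_p$ have degree at most $p$. (In the term
$j=0$, the binomial coefficient contains a factor $\omega^2$.)

\begin{theorem}\label{T}
For every $\beta>0$ one has $\Delta_\beta(L)\to1/6$ as $L\to\infty$, and
\begin{equation}\label{full}
 \Delta_\beta(L)\sim\frac16+\sum_{p\ge1}\frac{Q_p(\log a)}{a^{2p}}
 -\frac1{\pi^2}\sum_{k\ge1}\frac{A(k)^2}{k^2\,a^{4k^2/\beta}}
 \sum_{p\ge0}\frac{(-1)^p\,d_{2p}(k)}{a^{2p}} .
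\end{equation}
In particular, with $d_2(k)=2\kappa(1-\kappa)^2k^2+10\kappa^3k^4+8\kappa^4k^6$,
\begin{align}\label{short}
 \Delta_\beta(L)={}&\frac16+\frac{2}{\beta^2\pi^4L^2}
 \Big(\log(2\pi L)+c_\beta-2-\frac{\pi^2\beta}{12}\Big)\notag\\
 &-\frac1{\pi^2}\sum_{1\le k<\sqrt\beta}\frac{A(k)^2}{k^2(2\pi L)^{4k^2/\beta}}
 \Big(1-\frac{d_2(k)}{(2\pi L)^2}\Big)+O\Big(\frac{\log^2L}{L^4}\Big).
\end{align}
\end{theorem}

\noindent The theorem is proved in Section~\ref{s:number}. Its ordered half is
the following statement.

\begin{proposition}\label{Pord}
For every $\beta>0$, $\var_\beta[\lambda_L]\sim\sum_{p\ge0}P_p(\log a)\,a^{-2p}$.
The first two polynomials are
\begin{equation}\label{P01}
 P_0(x)=\frac{\kappa}{\pi^2}(x+c_\beta)-\frac16,\qquad
 P_1(x)=\frac{\kappa(1+\kappa)^2}{\pi^2}-2\kappa P_0(x).
\end{equation}
\end{proposition}

\begin{proposition}[Dyson's conjecture and the sum rule]\label{Psum}
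For every $\beta>0$, as $\ell\to\infty$,
\begin{equation}\label{dyson}
 \delta I_\ell^{(\beta)}=-\frac1{\beta\pi^2\ell^2}-\frac6{\beta^2\pi^4\ell^4}
 \Big(\log(2\pi\ell)+c_\beta-\frac56-\frac{(\beta+2)^2}{4\beta}\Big)
 +O\Big(\frac{\log^2\ell}{\ell^6}\Big).
\end{equation}
Moreover,
\begin{equation}\label{sumrule}
 \sum_{\ell\ge1}\ell\Big(\delta I_\ell^{(\beta)}+\frac1{\beta\pi^2\ell^2}\Big)
 =\frac1{12}-\frac{\log(2\pi)+c_\beta-\gamma-1}{\beta\pi^2}.
\end{equation}
\end{proposition}

\noindent Both propositions are proved in Section~\ref{s:ord}. In view of
Eq.~\eqref{c124}, the cases $\beta=1,4$ of Theorem~\ref{T},
Proposition~\ref{Pord} and Eq.~\eqref{sumrule} prove Conjectures A, B and C of
Ref.~\cite{TRK}, respectively.

The ordinary half of the theorem rests on the expansion predicted in
Refs.~\cite{Hal,GK}.

\begin{proposition}\label{PR2}
For every $\beta>0$, as $t=2\pi s\to\infty$,
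\begin{equation}\label{R2}
 R_2(s)\sim\sum_{k\in\Z}\frac{A(k)^2e^{ikt}}{t^{4k^2/\beta}}
 \sum_{j\ge0}\Big(\frac it\Big)^jb_j(k).
\end{equation}
\end{proposition}

\noindent This is proved in Section~\ref{s:number}. The leading term of $R_2-1$
is the theorem of Ref.~\cite{As}. Proposition~\ref{PR2} may overlap with the
unpublished work announced in Ref.~\cite{CMNN}, and we claim no priority for it.

\section{Numerical comparison and discussion}\label{s:num}

\runin{The two regimes}By Eq.~\eqref{short},
\[
 \Delta_\beta(L)-\frac16=(1+o(1))\times
 \begin{cases}
 2\beta^{-2}\pi^{-4}\,L^{-2}\log L,&\beta\le2,\\[3pt]
 -\pi^{-2}\,\Gamma(1+2/\beta)^2\,(2\pi L)^{-4/\beta},&\beta>2.
 \end{cases}
\]
The slow convergence observed at $\beta=4$ in Ref.~\cite{TRK} is therefore one
instance of a law valid for all $\beta>2$. It comes entirely from the number
variance, since $\var_\beta[\lambda_L]$ contains no $\beta$-dependent powers at
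any order.

\runin{The Dyson classes}Up to errors $O(L^{-4}\log^2L)$, Eq.~\eqref{short} gives
\begin{align}
 \Delta_1(L)&\approx\frac16+\frac2{\pi^4L^2}
 \Big(\log(2\pi L)+\gamma-1-\frac{5\pi^2}{24}\Big),\label{D1}\\
 \Delta_4(L)&\approx\frac16-\frac1{8\pi^2L}+\frac1{8\pi^4L^2}
 \Big(\log(4\pi L)+\gamma-1-\frac{5\pi^2}{24}\Big)+\frac1{16\pi^4L^3}.\label{D4}
\end{align}
At $\beta=2$ it reproduces Eq.~\eqref{TRKthm}. In that case Eq.~\eqref{rec} also
gives $b_3=-8\omega+\frac{44}3\omega^3+O(\omega^5)$ and
$b_4=52\omega^2+O(\omega^4)$, while $(\log A^2)^{(4)}(0)=24(\zeta(4)-\zeta(3))$.
By Eq.~\eqref{full}, the term $o(L^{-2})$ in Eq.~\eqref{TRKthm} is then
\begin{equation}\label{D2}
 \frac{3\sigma^4-68\sigma^2+472+24(\zeta(4)-\zeta(3))}{64\pi^6L^4}
 +O\Big(\frac{\log^3L}{L^6}\Big),
\end{equation}
where $\sigma^2=4(\log(2\pi L)+\gamma+1)-2\pi^2/3$. Table~\ref{tab} compares
these formulas with the Fredholm determinant computations of Ref.~\cite{TRK}. The
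comparison is not used in the proofs.

\begin{table}[ht]
\centering\small
\caption{Values of $\Delta_\beta(L)$ from Table~1 of Ref.~\cite{TRK} (data) and
from Eqs.~\eqref{D1}--\eqref{D2} (theory).}\label{tab}
\medskip
\begin{tabular}{ccccccc}
\toprule
&\multicolumn2c{$\beta=1$}&\multicolumn2c{$\beta=2$}&\multicolumn2c{$\beta=4$}\\
$L$&data&theory&data&theory&data&theory\\
\midrule
10&0.16700836&0.16700781&0.16674765&0.16674765&0.16543103&0.16543101\\
20&0.16678762&0.16678753&0.16669577&0.16669577&0.16604327&0.16604327\\
50&0.16669354&0.16669353&0.16667320&0.16667320&0.16641540&0.16641540\\
\bottomrule
\end{tabular}
\end{table}

\section{Proof of main results}\label{s:proof}

Section~\ref{s:pass} reduces both variances to one characteristic function and
states its expansion, Lemma~\ref{key}. Sections~\ref{s:ord} and~\ref{s:number}
deduce the main results. The proof of Lemma~\ref{key} is postponed to
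Sections~\ref{s:tech} and~\ref{s:amp}.

\subsection{The $L$-th ordered eigenvalue as a passage time}\label{s:pass}

We use the following result of Killip and Stoiciu~\cite[Section~4]{KS}; see also
Refs.~\cite[Section~2]{QV} and~\cite[Section~2]{LQVV}, where it is written in
logarithmic time and the scaling in the spectral parameter is recorded. There is a
continuous process $\phi_t\ge0$, with $\phi_0=0$ and $\E\phi_t=t$, which solves
\begin{equation}\label{sde}
 d\phi_t=dt+\sqrt{8\kappa/t}\,\sin(\phi_t/2)\,dB_t,\qquad t>0,
\end{equation}
for a real Brownian motion $B$. For each fixed $s$,
\begin{equation}\label{round}
 \N(s)\overset{d}{=}\big\lfloor\phi_{2\pi s}/2\pi+\Theta\big\rfloor,
\end{equation}
where $\Theta$ is uniform on $[0,1)$ and independent of $\phi$. Since
$\phi_t\to0$ in mean as $t\to0$, the process $\phi_t-t$ is a martingale on
$[0,\infty)$. Let $T_L$ be the first time at which $\phi$ reaches $a=2\pi L$.

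\begin{lemma}\label{pass}
The variables $2\pi\lambda_L$ and $T_L$ have the same law, with mean $a$, and
$\Pp(T_L\le t)=\Pp(\phi_t\ge a)$. Moreover, uniformly for real $\tau$ in a
bounded set and $t>0$,
\begin{equation}\label{expmom}
 \E\,e^{\tau(\phi_t-t)}\le c\,(1+t)^{4\kappa\tau^2}.
\end{equation}
\end{lemma}

\begin{proof}
The constant $a$ solves Eq.~\eqref{sde} with the drift removed. By the comparison
theorem, $\phi_t\ge a$ for all $t\ge T_L$. Hence $\{T_L\le t\}=\{\phi_t\ge a\}$
and $(\phi_t-a)_+=\phi_t-\phi_{t\wedge T_L}$. Optional stopping gives
\begin{equation}\label{stop}
 \E(\phi_t-a)_+=\E(t-T_L)_+ .
\end{equation}
On the other hand, $(\N(s)-L)_+$ counts the levels in $(0,s]$ whose $L$-th right
neighbor also lies in $(0,s]$. Campbell's formula therefore gives
\[
 \E(\N(s)-L)_+=\int_0^s\Pp(\lambda_L\le s-x)\,dx=\E(s-\lambda_L)_+ .
\]
The function $x\mapsto(x-L)_+$ is affine between consecutive integers, so the
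random rounding in Eq.~\eqref{round} does not change its mean. Thus
$\E(t-2\pi\lambda_L)_+=\E(t-T_L)_+$ for all $t$, and the two laws coincide. In
particular $T_L<\infty$. Letting $t\to\infty$ in
$\E(t\wedge T_L)=\E\phi_{t\wedge T_L}$ gives $\E T_L=a$.

Equation~\eqref{stop}, which also holds for $L=0$, implies
$2\pi\Pp(\phi_t\ge a+2\pi)\le t\,\Pp(\phi_t\ge a)$. Hence
$\Pp(\phi_t\ge2\pi L)\le(t/2\pi)^L$, which proves Eq.~\eqref{expmom} for
$t\le t_0$ if $t_0$ is small enough. On $[t_0,t]$ the quadratic variation of
$\phi$ is at most $8\kappa\log(t/t_0)$. The exponential supermartingale then gives
Eq.~\eqref{expmom} for all $t$.
\end{proof}

The one-way crossing of $2\pi\Z$ and geometric tail bounds of this kind go back to
Ref.~\cite[Proposition~9]{VV}. We now introduce
\[
 F(\omega,t)=\E\,e^{i\omega\phi_t},
\]
which is entire in $\omega$ by Eq.~\eqref{expmom}.

\begin{lemma}\label{dens}
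The map $t\mapsto F(\cdot,t)$ is smooth from $(0,\infty)$ to the Schwartz space on
$\R$. The density $f_L$ of $T_L$ and the two-point function are
\begin{equation}\label{inv}
 f_L(t)=\frac1{2\pi}\int_\R e^{-i\omega a}F(\omega,t)\,d\omega,\qquad
 R_2\Big(\frac t{2\pi}\Big)=\sum_{k\in\Z}F(k,t).
\end{equation}
\end{lemma}

\noindent The second formula is Theorem~2 of Ref.~\cite{LQVV}, where it has a
different proof.

\begin{proof}
Put $D(x)=4\kappa\sin^2(x/2)$. The law of $\phi_t$ is a distributional solution of
\begin{equation}\label{FP}
 \partial_t\varrho+\partial_x\varrho=t^{-1}\partial_x^2(D\varrho).
\end{equation}
This equation has the form $(X_1^2+X_0+c)\varrho=0$, with
$X_1=\sqrt{4\kappa/t}\,\sin(x/2)\,\partial_x$,
$X_0=-\partial_t-(1-3D'/2t)\,\partial_x$ and $c=D''/t$. The fields $X_0,X_1$ span
the plane for $x\notin2\pi\Z$. For $x\in2\pi\Z$, the bracket $[X_0,X_1]$ is a
nonzero multiple of $\partial_x$. By H\"ormander's theorem~\cite{Hor}, all
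distributional solutions are smooth. So $\phi_t$ has a jointly smooth density
$\varrho(t,x)$.

On a relatively compact open rectangle, the integrable solutions of
Eq.~\eqref{FP} form a Banach space of smooth functions. By the closed graph
theorem, each of their derivatives is bounded on compact subsets by a constant
times the $L^1$ norm. Apply this to the solutions $\varrho(t,x+2\pi n)$, whose
norms are $O(e^{-|n|})$ by Eq.~\eqref{expmom}. All derivatives of $\varrho$ thus
decay exponentially in $x$, locally uniformly in $t$. This proves the first
assertion.

Let $h$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and
put $h_\epsilon(x)=h((x-a)/\epsilon)$. Then
\[
 \E h_\epsilon(\phi_{t_2})-\E h_\epsilon(\phi_{t_1})
 =\int_{t_1}^{t_2}\!\!\int_\R
 \big(h_\epsilon'+t^{-1}Dh_\epsilon''\big)\varrho\,dx\,dt .
\]
Since $D$ has a double zero at $a$, the function $Dh_\epsilon''$ is uniformly
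bounded, and its support has length at most $\epsilon$. Letting $\epsilon\to0$ and
using Lemma~\ref{pass}, we get $f_L(t)=\varrho(t,a)$. Fourier inversion gives the
first formula in Eq.~\eqref{inv}.

The function $R_2$ is the sum over $L\ge1$ of the densities of $\lambda_L$, and
$\varrho(t,x)=0$ for $x\le0$. Hence
$R_2(t/2\pi)=2\pi\sum_{L\in\Z}\varrho(t,2\pi L)$. Poisson summation gives the
second formula.
\end{proof}

\begin{lemma}\label{key}
Put $G(\omega,t)=A(\omega)^2e^{i\omega t}t^{-2\kappa\omega^2}$.

{\rm(i)} Let $M$ be a positive integer, and let $\chi\in C_c^\infty(\R)$ equal $1$
where $2\kappa\omega^2\le M$. Uniformly for $\omega\in\R$ and $t\ge1$,
\[
 F(\omega,t)=\sum_{j=0}^M\Big(\frac it\Big)^j\sum_{|m|\le j}
 \chi(\omega-m)\,b_{j,m}(\omega-m)\,G(\omega-m,t)
 +O\Big(\frac{t^{-M}}{1+\omega^2}\Big).
\]

{\rm(ii)} As $t\to\infty$,
$t^{2\kappa\omega^2}e^{-i\omega t}F(\omega,t)\to A(\omega)^2$ locally uniformly
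in the complex disk $2\kappa|\omega|^2<1$.
\end{lemma}

\subsection{Variance of the $L$-th ordered eigenvalue and the sum rule}\label{s:ord}

\begin{proof}[Proof of Proposition~\ref{Pord}]
Lemma~\ref{pass}, with $\tau=\pm1$, gives
$\Pp(|T_L-a|>y)\le c\,(1+a+y)^{4\kappa}e^{-y}$. Hence, for every $M$,
\begin{equation}\label{trunc}
 4\pi^2\var_\beta[\lambda_L]=\int_{|y|\le\sqrt a}y^2f_L(a+y)\,dy+O(a^{-M}).
\end{equation}
Insert Lemma~\ref{key}(i) into the first formula in Eq.~\eqref{inv}, and shift
$\omega$ by $m$ in each term. Since $e^{-ima}=1$, the sum over $m$ produces $b_j$:
\[
 f_L(t)=\sum_{j=0}^M\frac{i^j}{2\pi}\int_\R e^{i\omega(t-a)}
 \chi(\omega)A(\omega)^2b_j(\omega)\,t^{-2\kappa\omega^2-j}\,d\omega+O(t^{-M}),
\]
uniformly in $L$. For $t=a+y$ with $|y|\le\sqrt a$, expand the power of $t$ by the
binomial formula. This gives
\[
 f_L(a+y)=\sum_{j\le M}\sum_{n<2M}\frac{i^j}{a^{j+n}}\,
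 \frac{y^n}{2\pi}\int_\R e^{i\omega y}g_{j,n}(\omega)\,d\omega+O(a^{-M}),
\]
where
\[
 g_{j,n}(\omega)=\chi(\omega)A(\omega)^2a^{-2\kappa\omega^2}b_j(\omega)
 \binom{-2\kappa\omega^2-j}{n}.
\]
The $r$-th derivative of $g_{j,n}$ is $O(\log^ra)$, so the last integral is
$O(|y|^{-r}\log^ra)$ for every $r$. After substitution in Eq.~\eqref{trunc}, each
$y$-integral can therefore be extended to $\R$ at a cost $O(a^{-M})$. Fourier
inversion yields
\[
 4\pi^2\var_\beta[\lambda_L]=\sum_{j\le M}\sum_{n<2M}
 \frac{i^{j+n+2}}{a^{j+n}}\,g_{j,n}^{(n+2)}(0)+O(a^{3/2-M}).
\]
Near zero, $g_{j,n}$ has the parity of $j$, so the terms with $j+n$ odd vanish.
Since $M$ is arbitrary, this is the asserted expansion.

To evaluate $P_0$ and $P_1$, write
$A(\omega)^2e^{-2\kappa\omega^2x}=1-\sigma^2\omega^2/2+O(\omega^4)$, where
$\sigma^2=4\kappa(x+c_\beta)-2\pi^2/3$. Then $P_0=\sigma^2/4\pi^2$. For $p=1$, by
Eq.~\eqref{bvalues}, the terms $j=0,1,2$ of the sum in Eq.~\eqref{Pdef} are
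\[
 48\kappa^2-12\kappa\sigma^2,\qquad 12\kappa\sigma^2-24\kappa^2,\qquad
 4\kappa(1-4\kappa+\kappa^2)-2\kappa\sigma^2 .
\]
They add up to $4\kappa(1+\kappa)^2-2\kappa\sigma^2$, which proves Eq.~\eqref{P01}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Psum}]
Write $v_\ell=\var_\beta[\lambda_\ell]$, with $v_0=0$. As in Ref.~\cite{TRK},
stationarity of the spacings and summation by parts give
\[
 \delta I^{(\beta)}_\ell=\tfrac12(v_{\ell+1}-2v_\ell+v_{\ell-1}),\qquad
 \sum_{\ell=1}^{n-1}\ell\,\delta I^{(\beta)}_\ell
 =\frac n2(v_n-v_{n-1})-\frac{v_n}2 .
\]
Insert Proposition~\ref{Pord}, through $p=3$, into the first identity. Up to
$O(\ell^{-6}\log\ell)$, the terms $p=0$ and $p=1$ contribute, respectively,
\[
 -\frac{\kappa}{2\pi^2\ell^2}-\frac\kappa{4\pi^2\ell^4}\qquad\text{and}\qquad
 \frac1{\ell^4}\Big(\frac{3P_1(\log2\pi\ell)}{4\pi^2}+\frac{5\kappa^2}{4\pi^4}\Big).
\]
The rest is $O(\ell^{-6}\log^2\ell)$, and Eq.~\eqref{dyson} follows. The right side
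of the second identity is $\kappa/2\pi^2-P_0(\log2\pi n)/2+o(1)$. Adding
$(\kappa/2\pi^2)\sum_{\ell<n}1/\ell$ and letting $n\to\infty$ gives
Eq.~\eqref{sumrule}.
\end{proof}

\subsection{Number variance and proof of the ``$1/6$'' formula}\label{s:number}

\begin{proof}[Proof of Proposition~\ref{PR2}]
Sum Lemma~\ref{key}(i) over $\omega\in\Z$ and use Eq.~\eqref{inv}. The result is
\[
 R_2(t/2\pi)=\sum_{k\in\Z}\chi(k)\,G(k,t)\sum_{j\le M}(i/t)^jb_j(k)+O(t^{-M}).
\]
The terms with $\chi(k)\ne1$ are $O(t^{-M})$, and $M$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Let $V(t)=\var_\beta[\N(t/2\pi)]$, and let $u$ be the fractional part of
$\phi_t/2\pi$. Conditioning on $\phi_t$ in Eq.~\eqref{round}, as in
Ref.~\cite{LQVV}, gives
\begin{equation}\label{sixth}
 V(t)=\frac{\var[\phi_t]}{4\pi^2}+\E\,u(1-u)
 =\frac{\var[\phi_t]}{4\pi^2}+\frac16
 -\frac1{\pi^2}\sum_{k\ge1}\frac{\Re F(k,t)}{k^2}.
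\end{equation}
The last sum tends to zero by Lemma~\ref{key}(i). Differentiating
Lemma~\ref{key}(ii) twice at $\omega=0$ gives
$\var[\phi_t]=4\pi^2P_0(\log t)+o(1)$. Hence
\begin{equation}\label{Vconst}
 V(t)=P_0(\log t)+\tfrac16+o(1).
\end{equation}

By Eq.~\eqref{varR2}, $V''(t)=(R_2(t/2\pi)-1)/2\pi^2$. We integrate a truncation of
Eq.~\eqref{R2} twice. The term $k=0$, $j=2$ yields $(\kappa/\pi^2)\log t$. All
other terms, and the remainder, are integrated from infinity. For $k\ne0$ and
$\mu>0$, integration by parts shows that the decaying second primitive of
$e^{ikt}t^{-\mu}$ has the expansion
\[
 -\frac{e^{ikt}}{k^2t^\mu}\sum_{n\ge0}(n+1)(\mu)_n(-k)^{-n}\Big(\frac it\Big)^n .
\]
Equation~\eqref{Vconst} fixes the two constants of integration, and we obtain
\[
 V(t)\sim P_0(\log t)+\frac16
 +\sum_{p\ge1}\frac{(-1)^{p+1}b_{2p+2}(0)}{4\pi^2p(2p+1)\,t^{2p}}
 -\frac1{2\pi^2}\sum_{k\ne0}\frac{A(k)^2e^{ikt}}{k^2t^{2\kappa k^2}}
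 \sum_{r\ge0}\Big(\frac it\Big)^rd_r(k).
\]
At $t=a$ we have $e^{ikt}=1$. The terms with odd $r$ then cancel, because
$d_r(-k)=(-1)^rd_r(k)$. Subtracting Proposition~\ref{Pord} proves
Eq.~\eqref{full}. Finally, Eqs.~\eqref{bvalues} and~\eqref{P01} give
$Q_1=2\kappa P_0-4\kappa^2/\pi^2$, $d_0=1$ and the stated value of $d_2$. This
proves Eq.~\eqref{short}.
\end{proof}

\subsection{Large-$t$ expansion of the characteristic function}\label{s:tech}

It\^o's formula and Eq.~\eqref{expmom} give, for all complex $\omega$,
\begin{equation}\label{ode}
 \partial_tF(\omega,t)=i\omega F(\omega,t)+\frac{\kappa\omega^2}t
 \big(F(\omega+1,t)-2F(\omega,t)+F(\omega-1,t)\big).
\end{equation}
At integer $\omega$ this is the system of Refs.~\cite{QV,LQVV}. We treat bounded
frequencies by the classical formal diagonalization of a linear system at an
irregular singular point. Its first step was applied to a related system in
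Ref.~\cite{As}.

\begin{lemma}[Bounded frequencies]\label{low}
There is an entire function $C$ such that, with
$G_C(\omega,t)=C(\omega)e^{i\omega t}t^{-2\kappa\omega^2}$ and for every $M$,
\begin{equation}\label{loweq}
 F(\omega,t)=\sum_{j=0}^M\Big(\frac it\Big)^j\sum_{|m|\le j}
 b_{j,m}(\omega-m)\,G_C(\omega-m,t)+O(t^{-M-1}),
\end{equation}
uniformly for $t\ge1$ and $\omega$ in a bounded real set. Moreover,
$t^{2\kappa\omega^2}e^{-i\omega t}F(\omega,t)\to C(\omega)$ locally uniformly in
the disk $2\kappa|\omega|^2<1$.
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the algebra of operators generated by multiplication by
$\omega$ and the shifts $(\mathsf S^{\pm1}f)(\omega)=f(\omega\pm1)$. It contains
\[
 \mathsf H=i\omega,\qquad\mathsf K=-2\kappa\omega^2,\qquad
 \mathsf B=\kappa\omega^2(\mathsf S-2+\mathsf S^{-1}),
\]
as well as $(\mathsf U_jf)(\omega)=i^j\sum_mb_{j,m}(\omega-m)f(\omega-m)$.
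Equation~\eqref{ode} reads $\partial_tF=(\mathsf H+\mathsf B/t)F$. The
recursion~\eqref{rec} is equivalent to
\[
 -j\mathsf U_j+\mathsf U_{j+1}\mathsf H+\mathsf U_j\mathsf K
 =\mathsf H\mathsf U_{j+1}+\mathsf B\mathsf U_j ,
\]
as one sees by comparing the coefficients of $f(\omega)$ at the point $\omega+m$.
In other words, the formal series $\mathsf U=\sum_jt^{-j}\mathsf U_j$ satisfies
$\partial_t\mathsf U+\mathsf U(\mathsf H+\mathsf K/t)=(\mathsf H+\mathsf B/t)\mathsf U$.
Since $\mathsf U_0=1$, it has a formal inverse $\mathsf W=\sum_jt^{-j}\mathsf W_j$
with $\mathsf W_j\in\mathfrak A$, and
$\partial_t\mathsf W+\mathsf W(\mathsf H+\mathsf B/t)=(\mathsf H+\mathsf K/t)\mathsf W$.

Let a superscript $[J]$ denote truncation to $j\le J$, and put
$C_J(\omega,t)=t^{2\kappa\omega^2}e^{-i\omega t}(\mathsf W^{[J]}F)(\omega,t)$.
The last identity gives
\[
 \partial_tC_J=t^{2\kappa\omega^2-J-1}e^{-i\omega t}\,[\mathsf H,\mathsf W_{J+1}]F .
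\]
By Eq.~\eqref{expmom}, for bounded complex $\omega$, integer $m$ and $t\ge1$,
\begin{equation}\label{cb}
 \big|t^{2\kappa\omega^2}e^{-i\omega t}F(\omega+m,t)\big|
 \le c\,t^{2\kappa\Re(\omega^2)+4\kappa(\Im\omega)^2}=c\,t^{2\kappa|\omega|^2}.
\end{equation}
Hence $C_J$ converges as $t\to\infty$, locally uniformly in the disk
$2\kappa|\omega|^2<J$, with error $O(t^{2\kappa|\omega|^2-J})$.
Equation~\eqref{cb} also gives $C_{J+1}-C_J=O(t^{2\kappa|\omega|^2-J-1})$. The
limits for different $J$ therefore agree and define an entire function $C$. The
case $J=0$ of the last estimate proves the final assertion of the lemma.

For real $\omega$ we have shown that $\mathsf W^{[J]}F=G_C+O(t^{-J})$, locally
uniformly in $2\kappa\omega^2<J$. To treat $|\omega|\le\Omega$, choose
$J>\max\{M,2\kappa(\Omega+M)^2\}$ and apply $\mathsf U^{[M]}$. The operator
$\mathsf U^{[M]}\mathsf W^{[J]}-1$ is a finite sum of elements of $\mathfrak A$
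multiplied by powers $t^{-j}$ with $j>M$. Since $|F|\le1$ on the real line,
Eq.~\eqref{loweq} follows.
\end{proof}

At high frequencies we need decay faster than any prescribed power of $t$. The
noise in Eq.~\eqref{sde} vanishes on $2\pi\Z$, so the drift has to be used as well.
We do this by adding a small cross term to the energy, a standard device in the
theory of hypocoercivity~\cite{Vil}.

\begin{lemma}[High frequencies]\label{high}
For every positive integer $M$ there are $K$ and $c$ such that
$|F(\omega,t)|\le c\,\omega^{-2}t^{-M}$ for all real $|\omega|\ge K$ and $t\ge1$.
\end{lemma}

\begin{proof}
By conjugation it suffices to treat $\omega>0$. Let $K\ge2$ be an integer, to be
chosen below, and let $\omega_k=\xi+k$ with $\xi\in[0,1)$. All estimates will be
uniform in $\xi$. Put $r_k=\omega_k^2F(\omega_k,t)$ for $k\ge K$. We work in
$\ell^2(\{k\ge K\})$, extend sequences by zero to $k<K$, and write
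\[
 \nabla r_k=r_{k+1}-r_k,\qquad
 \mathcal D(r)^2=\sum_{k\ge K-1}\omega_k^2|\nabla r_k|^2 .
\]
By Lemma~\ref{dens}, all sums below converge and can be differentiated termwise.
Equation~\eqref{ode} becomes
\[
 \dot r_k=i\omega_kr_k+\frac\kappa t(\mathcal Gr)_k+q_k,\qquad
 (\mathcal Gr)_k=\omega_k^4\Big(\frac{r_{k+1}}{\omega_{k+1}^2}
 -\frac{2r_k}{\omega_k^2}+\frac{r_{k-1}}{\omega_{k-1}^2}\Big),
\]
with the boundary source $q_k=\delta_{k,K}\,\kappa\,\omega_K^4F(\omega_{K-1},t)/t$.
Since $\omega_k^4/\omega_{k\pm1}^2=\omega_k^2\mp2\omega_k+O(1)$,
\[
 (\mathcal Gr)_k=\omega_k^2\nabla r_k-\omega_{k-1}^2\nabla r_{k-1}
 +O\big(\omega_k|\nabla r_k|+\omega_{k-1}|\nabla r_{k-1}|+|r_{k+1}|+|r_{k-1}|\big)
\]
with an absolute constant. Summation by parts gives, for rapidly decreasing $z$,
\begin{equation}\label{form}
 \Big|\langle\mathcal Gr,z\rangle
 +\sum_{k\ge K-1}\omega_k^2\,\nabla r_k\overline{\nabla z_k}\Big|
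 \le c_0\big(\mathcal D(r)+\|r\|\big)\|z\|,
\end{equation}
where $c_0$ does not depend on $K$.

\runin{The energy}Take $z=r$ in Eq.~\eqref{form}, and write
$\mathcal D=\mathcal D(r)$ and $c_*=\kappa(2c_0+c_0^2)$. Then
\begin{equation}\label{en}
 \frac d{dt}\|r\|^2\le-\frac\kappa t\mathcal D^2+\frac{c_*}t\|r\|^2+2\|q\|\|r\| .
\end{equation}

\runin{The cross term}Let $w=\sum_{k\ge K}r_{k+1}\bar r_k$. The shifted sequences
$z=(r_{k\pm1})_{k\ge K}$ satisfy $\|z\|\le\|r\|$ and
$\mathcal D(z)=O_K(\mathcal D+\|r\|)$. Use them in Eq.~\eqref{form}. Since
$\omega_{k+1}-\omega_k=1$, we obtain
\begin{equation}\label{cross}
 \dot w=iw+O_K\Big(\frac{\mathcal D^2+\|r\|^2}t+\|q\|\|r\|\Big).
\end{equation}
The imaginary part of $iw$ is
\begin{equation}\label{rew}
 \Re w=\|r\|^2-\frac12\sum_{k\ge K-1}|\nabla r_k|^2
 \ge\|r\|^2-\frac{\mathcal D^2}{2(K-1)^2}.
\end{equation}

\runin{Combining the two}Put $\mu=c_*+4M+2$. Choose $K>M+1$ so that
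$\kappa(K-1)^2\ge\mu$ and $2\kappa(K-1-M)^2\ge M+1$. By the second condition,
Lemma~\ref{low} gives $F(\omega_{K-1},t)=O(t^{-M-1})$. Thus $\|q\|=O(t^{-M-2})$.

Define $\mathcal E=\|r\|^2-(\mu/t)\Im w$. Since $|w|\le\|r\|^2$, we have
$\frac12\|r\|^2\le\mathcal E\le2\|r\|^2$ for $t\ge2\mu$.
Equations~\eqref{en}--\eqref{rew} and the first condition on $K$ give
\[
 \dot{\mathcal E}\le-\frac{\kappa}{2t}\mathcal D^2-\frac{4M+2}t\|r\|^2
 +O\Big(\frac{\mathcal D^2+\|r\|^2}{t^2}\Big)+O(\|q\|\|r\|).
\]
The last term is at most $\|r\|^2/t+O(t\|q\|^2)$. So for $t$ larger than some $t_0$
independent of $\xi$,
\[
 \dot{\mathcal E}\le-\frac{4M}t\|r\|^2+O(t^{-2M-3})
 \le-\frac{2M}t\mathcal E+O(t^{-2M-3}).
\]
By Lemma~\ref{dens}, $\|r\|$ is bounded on $[1,t_0]$, uniformly in $\xi$. Therefore
$t^{2M}\mathcal E$ is bounded for $t\ge t_0$, and $\|r\|=O(t^{-M})$ for $t\ge1$.
\end{proof}

\subsection{Evaluation of the amplitude}\label{s:amp}

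It remains to identify $C$. We compare with the circular $\beta$-ensemble, whose
one-point moments are explicit. The plan of identifying a two-point moment through
multiplicative chaos at small exponents, and then continuing analytically, is the
one used in Ref.~\cite{CMNN}.

Let $\alpha_1,\alpha_2,\dots$ be independent rotation-invariant variables in the
unit disk, with $\Pp(|\alpha_n|^2\ge x)=(1-x)^{n/\kappa}$, and let
$\mathcal F_n=\sigma(\alpha_j:j<n)$. Define the Pr\"ufer phases $\varpi_n$ by
$Y_1=0$ and
\[
 \varpi_n(\theta)=n\theta-2Y_n(\theta),\qquad
 Y_{n+1}(\theta)=Y_n(\theta)+\Im\log\big(1-\alpha_ne^{i\varpi_n(\theta)}\big).
\]
The field $Y_n$ is stationary in $\theta$. We use two known results; our index $n$
is larger by one than in the references.

\smallskip
(a) \cite[Section~4]{KS} For fixed $t>0$, $\varpi_n(t/n)-\varpi_n(0)$ converges in
law to $\phi_t$.

\smallskip
(b) \cite[Propositions~2--4]{LN} There is a centered Gaussian analytic function $g$
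in the unit disk, measurable with respect to the $\alpha_j$, with
$\E g(z)g(z')=0$ and $\E g(z)\overline{g(z')}=-\kappa\log(1-z\bar z')$. For real
$\tau$ with $\kappa\tau^2<1$ and continuous $f$, its multiplicative chaos
\[
 \nu_\tau(f)=\lim_{r\uparrow1}\int_0^{2\pi}f(\theta)\,
 \frac{e^{2\tau\Im g(re^{i\theta})}}{\E\,e^{2\tau\Im g(r)}}\,\frac{d\theta}{2\pi}
 \quad\text{satisfies}\quad
 \E[\nu_\tau(f)\,|\,\mathcal F_n]=\int_0^{2\pi}f(\theta)\,
 \frac{e^{2\tau Y_n(\theta)}}{\E\,e^{2\tau Y_n(0)}}\,\frac{d\theta}{2\pi}.
\]

\begin{lemma}\label{amp}
$C(\omega)=A(\omega)^2$ for all complex $\omega$.
\end{lemma}

\begin{proof}
Fix a real $\tau$ with $2\kappa\tau^2<1$. The increments of $Y_n(0)$ are
independent, and $\E|\alpha_j|^{2l}=l!/(1+j/\kappa)_l$. The binomial series and
Gauss's summation formula give
\begin{equation}\label{mn}
 m_n:=\E\,e^{\pm2\tau Y_n(0)}=\prod_{j=1}^{n-1}
 \frac{\Gamma(1+j/\kappa)^2}{|\Gamma(1+j/\kappa+i\tau)|^2}
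 =\big(A(i\tau)+o(1)\big)\,n^{\kappa\tau^2}.
\end{equation}
For $0<\theta<\pi$ put $\xi_n=\varpi_n(\theta)-\varpi_n(0)$ and
\[
 \rho_n(\theta)=\frac{\E\,e^{\tau(\xi_n-n\theta)}}{m_n^2},\qquad
 z_n=\frac{\E\,e^{(\tau+i)\xi_n}}{\E\,e^{\tau\xi_n}},\qquad|z_n|\le1 .
\]

\runin{Convergence}The increment $\eta_n=\xi_{n+1}-\xi_n-\theta$ satisfies
$|\eta_n|\le2\pi|\alpha_n|$. Expanding the logarithms shows that
$\E[\eta_n|\mathcal F_n]=0$ and
\[
 \E[\eta_n^2|\mathcal F_n]
 =2\sum_{l\ge1}\frac{|1-e^{il\xi_n}|^2}{l^2}\,\E|\alpha_n|^{2l}
 =\frac{4\kappa}n(1-\cos\xi_n)+O(n^{-2}).
\]
Also $\E|\alpha_n|^3=O(n^{-3/2})$ and
$m_{n+1}^2/m_n^2=1+2\kappa\tau^2/n+O(n^{-2})$. By Taylor's formula, for large $n$
and uniformly in $\theta$,
\[
 \log\frac{\rho_{n+1}}{\rho_n}=-\frac{2\kappa\tau^2}n\Re z_n+O(n^{-3/2}),\qquad
 z_{n+1}=e^{i\theta}z_n+O(n^{-1}).
\]
The second relation reads $(e^{i\theta}-1)z_j=z_{j+1}-z_j+O(1/j)$. Summation by
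parts gives $\sum_{j=n}^{n'}z_j/j=O(1/(n\theta))$ for all $n'\ge n$. Hence $\rho_n$
converges locally uniformly on $(0,\pi)$ to a continuous function $\rho_\infty$,
and
\begin{equation}\label{rhoconv}
 \rho_n(\theta)=\rho_\infty(\theta)\,
 \exp O\Big(\frac1{n\theta}+\frac1{\sqrt n}\Big).
\end{equation}

\runin{Identification}Since $2\kappa\tau^2<1$, the limits defining
$\nu_{\pm\tau}$ hold in $L^2$. The Gaussian covariance gives
\[
 \E\,\nu_\tau(f)\nu_{-\tau}(h)=\iint f(\theta)h(\theta')\,
 |e^{i\theta}-e^{i\theta'}|^{2\kappa\tau^2}\,\frac{d\theta\,d\theta'}{4\pi^2}.
\]
Let $f$ and $h$ be supported in short arcs around $0$ and around a point of
$(0,\pi)$. By (b) and $L^2$ martingale convergence, the left side is the limit of
the same integral with kernel $\rho_n(\theta'-\theta)$. Therefore
$\rho_\infty(\theta)=(2\sin(\theta/2))^{2\kappa\tau^2}$.

\runin{The bulk limit}Set $\theta=t/n$ with $t\ge1$ fixed.
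Equations~\eqref{mn} and~\eqref{rhoconv} give, as $n\to\infty$,
\[
 \E\,e^{\tau(\xi_n-t)}=\big(A(i\tau)^2+o(1)\big)\,t^{2\kappa\tau^2}\,e^{O(1/t)}.
\]
If $8\kappa\tau^2<1$, the same estimate holds with $2\tau$ in place of $\tau$ and
provides uniform integrability. By (a), we conclude that
$t^{-2\kappa\tau^2}\E\,e^{\tau(\phi_t-t)}=A(i\tau)^2e^{O(1/t)}$. Let $t\to\infty$.
The last assertion of Lemma~\ref{low} gives $C(-i\tau)=A(i\tau)^2=A(-i\tau)^2$ for
all small real $\tau$. Both $C$ and $A^2$ are entire, so they coincide.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
By Lemma~\ref{amp}, $G_C=G$, so part (ii) is contained in Lemma~\ref{low}. For part
(i), take $K$ from Lemma~\ref{high}. Choose $\Omega\ge K$ so large that
$\chi(\omega-m)=0$ whenever $|\omega|\ge\Omega$ and $|m|\le M$. For
$|\omega|\ge\Omega$ the assertion is Lemma~\ref{high}. For $|\omega|\le\Omega$ it
follows from Eq.~\eqref{loweq}, because $(1-\chi)G=O(t^{-M})$ on bounded real sets.
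\end{proof}

\end{document}
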